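\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Broadband chaos of unbounded entropy in the opto-electronic oscillator equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the delay equations of a band-pass opto-electronic oscillator, biased at maximum transmission, are chaotic at every sufficiently high gain. Their topological entropy tends to infinity with the gain, although the quiescent state remains stable. The chaos is carried by trains of grazing pulses, each of which records a free binary choice. On the chaotic set, the power spectrum equals that of filtered white noise up to an explicit error. The theorem covers the delay, filter and nonlinearity of the experiment of Callan \textit{et al.}, but not its gain. The proof uses no computer assistance.
\end{abstract}

\maketitle

Delayed feedback is a convenient source of fast, noise-like signals. For applications one wants such a signal to produce information at a high rate and to spread its power evenly over frequency. Callan \textit{et al.}~\cite{Callan} found a nearly flat chaotic spectrum in an opto-electronic loop whose quiescent state is linearly stable. Their evidence for chaos is experimental and numerical. Their analysis, based on an approximate one-dimensional map, explains the onset of pulsing.

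In this Letter, we prove that the full delay equations of this device have a chaotic invariant set that coexists with the stable quiescent state. Its entropy can be made as large as desired by raising the gain alone, and its spectrum is flat in a quantitative sense. To our knowledge, even positive entropy had not been proved for these equations.

The result shows that linear stability of the operating point places no limit on the complexity of the other motions of a delay loop. It also shows that a loop can be strongly chaotic when the associated one-dimensional map is not chaotic at all.

The oscillator is modeled by \cite{Callan}
\begin{equation}
\dot x=-x-y+c[x(s-\tau)],\qquad \dot y=\epsilon x, \label{model}
\end{equation}
with $c[x]=\gamma\cos^2(m+d\tanh x)-\gamma\cos^2m$. Here $s$ is time, $\gamma$ the gain, $m$ the bias, and $d$ the saturation parameter. The filter has transfer function $H(\omega)=i\omega/(\epsilon-\omega^2+i\omega)$. The experiment has $d=2.1$, $\tau=1820$ and $\epsilon=2\times10^{-6}$.

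Loops of this kind descend from the work of Ikeda \cite{Ikeda}. Band-pass versions have been analyzed for breathers \cite{Kouomou}, periodic pulse trains \cite{Rosin}, square waves \cite{Weicker} and relay feedback \cite{Illing}. Analytic proofs of delay-induced chaos have mostly used specially constructed nonlinearities \cite{Heiden,Lani}. Recently, H\'enot, Lessard and Mireles James \cite{Henot} gave a computer-assisted proof for the Mackey--Glass equation near one parameter point. Our result differs in that it holds for all large gains, with a fixed physical nonlinearity, and gives unbounded entropy together with spectral information.

We borrow three ideas. Reducing a large localized feedback to a finite-dimensional map is the large-parameter method of Kashchenko \cite{Kashchenko}. Coding orbits by the branches of a degenerate limit is the anti-integrable idea \cite{Aubry}. Realizing the codes through sign conditions follows the method of covering relations \cite{Zgliczynski}.

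We begin with the quiescent state $x=y=0$. Its characteristic equation is $\lambda+1+\epsilon/\lambda=-\gamma d\sin(2m)e^{-\lambda\tau}$. The left side has modulus at least 1 when $\mathrm{Re}\,\lambda\ge0$, so the state is asymptotically stable if $\gamma d|\sin2m|<1$. For $d>\pi/2$, the part of this region around $m=0$ lies within $|m|\le1/\gamma$, which is the range we treat.

The map $x\mapsto c[x]$ of Ref.~\cite{Callan} has no chaos at $m=0$ and high gain. For $\pi/2<d<\pi$, it is nonpositive and increases between its leftmost minimum and $0$. It sends everything to the left of that minimum into $[-\gamma,-\gamma\sin^2d]$, where it is a contraction. Every orbit therefore converges, and we must keep the filter.

For $\pi/2<d<\pi$, put
\[
g(x)=\sin^2(d\tanh x)-\sin^2d .
\]
This even function is negative for $|x|<x_0=\mathrm{artanh}(\pi/d-1)$ and positive for $|x|>x_0$. At infinity $g\sim\kappa e^{-2|x|}$, with $\kappa=-2d\sin2d>0$. We assume
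\begin{equation}
0<G:=\int_{-\infty}^{\infty}g\,dx\;<\;G_+:=\int_{x_0}^\infty g\,dx. \label{cond}
\end{equation}

This open condition holds at $d=2.1$. Substituting $u=\tanh x$ gives $2G=\cos2d\,\mathrm{Cin}(4d)-\sin2d\,\mathrm{Si}(4d)$. In terms of the auxiliary functions of the sine and cosine integrals \cite{AS},
\[
2G=(\gamma_E+\ln4d+f_2)\cos2d-(\pi/2+f_1)\sin2d,
\]
where $\gamma_E$ is Euler's constant, $0<f_1<1/(4d)$ and $0<f_2<1/(4d)^2$. Hence $0.017<G<0.074$. Dropping the Jacobian $1/(1-u^2)\ge1$ gives $2G_+\ge(2-\pi/d)\cos2d-(\sin2d)/d$, so $G_+>0.083$.

For $0<\epsilon<1/4$, let $\lambda_1<\lambda_2$ be the roots of $\lambda^2-\lambda+\epsilon=0$, and put $q_*=\ln(\lambda_2/\lambda_1)/(\lambda_2-\lambda_1)>2$. In the experiment $q_*\approx13.1$. The phase space is $C([-\tau,0])\times\mathbb R$.

\medskip\noindent\textbf{Theorem.} \textit{Let $0<\epsilon<1/4$ and $\tau>q_*$, and let $d\in(\pi/2,\pi)$ satisfy (\ref{cond}). For every sufficiently large integer $N$ there is $\gamma_0$ such that, for all $\gamma\ge\gamma_0$ and $|m|\le1/\gamma$, Eqs.~(\ref{model}) have a compact invariant set $\Lambda$, not containing the quiescent state, with}
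\begin{equation}
h_{\rm top}(\Lambda)\ge(N-1)\frac{\ln2}{\tau}. \label{entropy}
\end{equation}
\textit{Moreover, there is $S_0>0$ such that, for every invariant probability measure on $\Lambda$, the spectral measure $S$ of $x$ satisfies}
\begin{equation}
\left|\sqrt{S(J)/S_0}-\Big(\int_J|H|^2d\omega\Big)^{1/2}\right|\le\sqrt{5\epsilon} \label{flat}
\end{equation}
\textit{for every frequency interval $J\subset(0,\infty)$.}\medskip

Since $N$ is arbitrarily large, the entropy tends to infinity as $\gamma\to\infty$. We prove the theorem by constructing an idealized pulse train, resolving the shape of its pulses, and correcting it to exact solutions.

Put $\Gamma=\sqrt\gamma$, $X=x/\Gamma$ and $W=-(y+\gamma\sin^2d)/\Gamma$. For $|m|\le1/\gamma$, the function $c[x]$ differs from $-\gamma g(x)-\gamma\sin^2d$ by at most 2. Thus
\begin{equation}
\dot X=-X+W-F+O(1/\Gamma),\qquad\dot W=-\epsilon X, \label{scaled}
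\end{equation}
where $F(s)=\Gamma g(x(s-\tau))$. Without the last two terms in the first equation we have the \emph{free flow}. It carries $(0,v)$ to $v(k(s),\rho(s))$, where
\[
k=\frac{e^{-\lambda_1s}-e^{-\lambda_2s}}{\lambda_2-\lambda_1},\qquad
\rho=\frac{\lambda_2e^{-\lambda_1s}-\lambda_1e^{-\lambda_2s}}{\lambda_2-\lambda_1},
\]
and it carries $(1,0)$ to $(k',-\epsilon k)$. We have $k'=\rho-k$, $\rho'=-\epsilon k$ and $\rho(-q_*)=k'(q_*)=0$. For $s>0$ we have $0<k<1$, $0<\rho<1$ and $|k'|\le1$. Also $(k/\rho)'=e^{-s}/\rho^2$, so $\varphi=-\ln\rho$ is strictly convex.

The idealized train, which we call the \emph{skeleton}, is suggested by the following picture. Each visit of $X$ to zero produces, one delay later, a short pulse in $F$ that lowers $X$. A straight crossing with slope $v$ produces a drop $G/v$. A pulse may instead bring $X$ down just to zero, so that it \emph{grazes}. The next drop then depends on the depth reached by the unscaled variable $x$. That depth is invisible in $X$ and acts as a free parameter.

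Accordingly, the skeleton has events $e_j$ at which $X=0$ and $W=v_j>0$. It follows the free flow except at the times $t_j=e_{j-N}+\tau$, where $X$ drops by an amount $r_j$. Most pulses graze, so that $e_j=t_j$. Grazing keeps $X\ge0$ and drains $W$. We therefore make every $M$th pulse a \emph{recharging} one, where $M=KN-1$ and $K\ge3$ is a large integer. Such a pulse sends $X$ below zero, and $X$ crosses zero at $e_j=t_j+q$.

Let pulse $0$ be recharging, and let $b_l=e_l-e_{l-1}$ for $1\le l\le N$. These gaps sum to $\tau$ and repeat until the next recharge. Put $R(b)=\prod_l\rho(b_l)$. The drop $G/v_0$ caused by the crossing must make pulse $N$ graze, that is, $G/v_0=v_{N-1}k(b_N)$. This gives
\begin{equation}
v_0=V(b):=\left[\frac{G\rho(b_N)}{k(b_N)R(b)}\right]^{1/2}. \label{V}
\end{equation}
At $t_M$ we have $W=v_0R^K/\rho(b_N)$. The gaps after pulse $M$, and its duration $q$, are then determined by
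\begin{align}
b'&=(b_N-q,\,b_1,\dots,b_{N-2},\,b_{N-1}+q),\label{shift}\\
\rho(-q)V(b')&=\nu:=V(b)R(b)^K/\rho(b_N).\label{dur}
\end{align}
At $\nu=0$, Eq.~(\ref{dur}) has the simple root $q=q_*$. For large $K$, the implicit function theorem gives $q=q_*-\nu Q(b,\nu)$, with $Q$ smooth, positive and independent of $K$. This defines a map $b'=\mathcal T(b)$ on the hyperplane $\sum b_l=\tau$, near the point $(a_*,\dots,a_*,a_*+q_*)$ with $a_*=(\tau-q_*)/N$.

\medskip\noindent\textbf{Lemma 1.} \textit{For large $N$ and $K\ge K_0(N)$, the map $\mathcal T$ has a linearly stable fixed point $b^*=(a,\dots,a,a+q)$, with $a<1/4$ and $q\to q_*$ as $K\to\infty$. On the resulting periodic skeleton, $0<v_jr_{j+N}\le G$ for every grazing index $j$.}\medskip

\noindent\textit{Proof.} With $a=(\tau-q)/N$, the fixed-point condition is $\rho(-q)\rho(a+q)=R^K$. As $R<1$, the intermediate value theorem gives a root $q$ tending to $q_*$.

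Because $K\nu\to0$, differentiation gives $dq=-\nu Q\,[K\,d\ln R+O(|db|)]$. On $\sum db_l=0$ we have $d\ln R=-[\varphi'(a+q)-\varphi'(a)]\,db_N$. Hence
\[
dq=\mu\,[db_N+O(|db|/K)],
\]
where $\mu=K\nu Q[\varphi'(a+q)-\varphi'(a)]$ is positive and tends to zero. Without the error term, the linearization of (\ref{shift}) has characteristic equation $\lambda^{N-1}(\lambda-\mu)=1-\mu$. At $\mu=0$, its eigenvalues on the hyperplane are simple. They are the $N$th roots of unity $\zeta\ne1$. The perturbed eigenvalues are therefore $\lambda=\zeta+\mu(1-\zeta)/N+o(\mu)$, and
\[
|\lambda|^2=1-2\mu(1-\mathrm{Re}\,\zeta)/N+o(\mu)<1 .
\]

For the last claim, take $0<j<M$. If $j+N\ge M$, then $v_j=O(R^K)$ while $r_{j+N}$ is bounded. If $j+N<M$ and $N$ divides $j$, then $v_jr_{j+N}\le v_0v_{N-1}k(b_N)=G$. In the remaining cases,
\[
v_jr_{j+N}\le V^2k(a)=\frac{Gk(a)}{k(a+q)\rho(a)^{N-1}} .
\]
This is less than $G$ for large $N$, since $k(a)\to0$, $k(a+q)$ stays away from zero, and $\rho(a)=1-O(N^{-2})$. $\square$\medskip

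Fix $N$ and $K$. Let $v_-$ be half the minimum of $W$ on the skeleton, and let $v_+=2V(b^*)$. On the fast time scale $\theta=\Gamma(s-\mathrm{const})$, a crossing will have the profile $P(\theta)=v\theta$. A grazing pulse will have the profile
\begin{equation}
P(\theta)=\mathrm{const}+v\theta+\frac{\kappa}{2v'}e^{-2v'\theta}, \label{profile}
\end{equation}
where $v$ is the present slope and $v'$ is the slope one round trip earlier. We fix the constant by the \emph{depth} $z=\min P$, and we put $\Phi(z)=\int g(P(\theta))\,d\theta$. By (\ref{cond}), we can choose $x_1>x_0$ with $G_1:=\int_{x_1}^\infty g\,dx>G$.

\medskip\noindent\textbf{Lemma 2.} \textit{For $v,v'\in[v_-,v_+]$ we have $\Phi(-x_0)<0$, $\Phi(x_0)\ge G_1/v$ and $\Phi(x_1)\ge G_1/v$. Also $\Phi(z)\to0$ uniformly as $z\to\infty$.}\medskip

\noindent\textit{Proof.} Write $\Phi=\int_z^\infty g(x)w(x)\,dx$, where $w(x)$ is the sum of $1/|P'|$ over the two preimages of $x$. Since $P$ is convex with $P'<v$, the weight $w$ decreases and exceeds $1/v$. This gives the two lower bounds. Since $g$ changes sign at $x_0$, it also gives $\Phi(-x_0)\le w(x_0)(G-G_+)<0$. Finally, $\Phi=O(e^{-2z})$. $\square$\medskip

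Choose $Z>x_1$ with $\Phi(Z)<\frac12\min_jr_j$ for all such $v,v'$. By Lemmas 1 and 2, the drop required by the skeleton is attained in each of the disjoint depth intervals
\[
I_0=[-x_0,x_0],\qquad I_1=[x_1,Z].
\]
This choice is the source of the entropy.

We now turn to Eqs.~(\ref{model}) at finite gain. We first construct solutions with one artificial jump per pulse, and later make all the jumps vanish. Each grazing index carries a control $z_j\in I_0\cup I_1$, and each recharging index carries a control $\alpha_j\in[-1,1]$. From now on $o(1)$ refers to $\gamma\to\infty$, uniformly in $j$, $m$ and the controls. ``Locally'' means uniformly for $\theta$ in bounded sets.

Put $\ell=\frac12\ln\Gamma$, $k_-=\min_{[a/4,\tau]}k$, $c_0=v_-k_-/(2a)$ and $\eta=v_-k_-/8$. Let $\Theta$ be a large constant, independent of $\gamma$. We require that all the profiles above satisfy $\int_{|\theta|>\Theta}|g(P)|\,d\theta\le\eta/2$, and that the grazing ones have their minima in $(-\Theta,\Theta)$. One further requirement on $\Theta$ appears below.

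Event $j$ will have a center $s_j$, a profile $P_j$, and an exit time $e_j$ at which $x$ rises through the level $\ell$. We put $v_j=W(e_j)$ and
\begin{gather*}
t_j=e_{j-N}+\tau,\qquad p_j=s_{j-N}+\tau-\Theta/\Gamma,\\
p_j^+=p_j+2\Theta/\Gamma,\qquad D_j=[p_j,p_{j+1}].
\end{gather*}
Step $j$ integrates (\ref{scaled}) over $D_j$, with a jump $u_j$ added to $X$ at $p_j^+$. The jump changes $X(t_j)$ by $u_jk'(t_j-p_j^+)$, so it is fixed uniquely by prescribing $X(t_j)$. We do this as follows.

For a grazing index, let $P_j$ be the profile (\ref{profile}) with $z=z_j$, $v=W(p_j)$ and $v'=v_{j-N}$. Prescribe $x(t_j)=P_j(0)$, and put $s_j=t_j$.

At each recharging index $i$ we record a gap vector, with $b_l=e_{i+l-N}-e_{i+l-N-1}$ for $l\ge2$ and $\sum b_l=\tau$. For a recharging index $j$, let $b$ be the vector recorded at $j-M$. With $b'$ given by (\ref{shift}) and a small constant $\beta>0$, solve
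\begin{equation}
\rho(-q)\bar v=W(p_j),\qquad\bar v=V(b')+\beta\alpha_j \label{target}
\end{equation}
for $q$ near its skeleton value. Prescribe $X(t_j)=\bar vk(-q)$. Let $s_j$ be the next zero of $x$, and put $P_j(\theta)=W(s_j)\theta$.

Call event $i$ \emph{regular} if it has the following four properties.

(a) The number $\Gamma(e_i-s_i)$ lies between $\ell/(2v_+)$ and $2\ell/v_-$. On $[s_i+\Theta/\Gamma,e_i]$, $x$ increases from at least $x_1$ to $\ell$. On $[e_i,p_{i+1}]$,
\[
x(s)\ge\ell+c_0\Gamma\min\{s-e_i,a\}.
\]

(b) $x(e_i+\theta/\Gamma)=\ell+v_i\theta+o(1)$ locally.

(c) $x(s_i+\theta/\Gamma)=P_i(\theta)+o(1)$ locally.

(d) $\Gamma\int_{D_i}|g(x(s))-g(P_i(\Gamma(s-s_i)))|\,ds=o(1)$.

To start the construction, take the skeleton's event times as centers $s_{1-N},\dots,s_0$, and put $v_i=V(b^*)$, $p_i=s_i-a/4$ and $P_i=v_i\theta$ for these indices. Use the history $X=v_ik(s-s_i)$ on $D_i$, with $W(p_1)=v_0\rho(p_1-s_0)$ and $\alpha_0=0$. These events are regular.

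Call step $j$ \emph{admissible} if the earlier gaps, $t_j-e_{j-1}$, and $q$ are within $a/10$ of their skeleton values, and the slopes $v_i$ ($0\le i<j$), $W(p_j)$ and $\bar v$ are within a factor $3/2$ of theirs. The conditions on $q$ and $\bar v$ apply only to recharging steps.

\medskip\noindent\textbf{Lemma 3.} \textit{For large $\gamma$, if step $j$ is admissible and all earlier events are regular, then event $j$ is regular. The error bounds do not deteriorate with $j$.}\medskip

\noindent\textit{Proof.} By (d) for events $j-N$ and $j+1-N$, the integral of $|F|$ over $D_j$ is bounded. The part outside $[p_j,p_j^+]$ is at most $2\eta$. Hence $u_j$, $X$ and $W$ are bounded on $D_j$, and $W(t_j)=W(p_j)+o(1)$. Away from the jump,
\begin{equation}
dx/d\theta=W-X-F+O(1/\Gamma). \label{fast}
\end{equation}

We first follow the solution away from zero. Since $\Gamma e^{-2\ell}=1$, property (a) for $j-N$ gives
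\begin{equation}
0\le F(s)\le Ce^{-2c_0\Gamma\min\{s-t_j,a\}} \label{Fb}
\end{equation}
for $t_j\le s\le p_{j+1-N}+\tau$. This range always includes $[t_j,t_j+a/4]$. For a recharging pulse it includes $[t_j,t_j+q+a/2]$, on which the solution therefore follows the free flow up to $O(1/\Gamma)$. In that case $s_j$ is a simple zero, and (\ref{target}) gives
\begin{equation}
s_j=t_j+q+o(1),\qquad W(s_j)=\bar v+o(1). \label{cross}
\end{equation}
For either type of pulse, variation of constants now yields, for $0\le s-s_j\le a/4$,
\begin{equation}
\begin{split}
x&=\Gamma W(s_j)k(s-s_j)+O(1),\\
\dot x/\Gamma&=W(s_j)k'(s-s_j)-F+o(1).
\end{split}\label{out}
\end{equation}
The $O(1)$ bound is independent of $\Theta$, and $k'\ge0.7$ here. We take $\Theta$ so large that (\ref{Fb}) and (\ref{out}) imply $x\ge x_1$ and $\dot x\ge\Gamma v_-/4\ge\Gamma c_0$ on $[s_j+\Theta/\Gamma,s_j+a/4]$.

The level $\ell$ is then crossed exactly once in this interval, at $\Gamma(e_j-s_j)=\ell/W(s_j)+O(1)$. There $F=o(1)$, which proves (b). On the rest of $D_j$ after this interval,
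\[
X\ge v_-k_--2\eta-o(1)>c_0a+\ell/\Gamma .
\]
This completes (a).

Next we identify the profile. By (b) for $j-N$,
\begin{equation}
F(t_j+\theta/\Gamma)=\kappa e^{-2v_{j-N}\theta}+o(1) \label{Fl}
\end{equation}
locally. For a grazing pulse, integrating (\ref{fast}) from $x(t_j)=P_j(0)$ gives (c). For a recharging pulse, $F$ is exponentially small near $s_j$, and (c) follows directly.

It remains to prove (d). Fix a large $L$. By (c), the interval $|s-s_j|\le L/\Gamma$ contributes $o(1)$. By (\ref{out}) and (a), later times contribute $O(e^{-cL})+o(1)$ for some $c>0$. The tails of $g(P_j)$ are also $O(e^{-cL})$. We must bound $\Gamma\int|g(x)|\,ds$ over the earlier times, and we do so in three pieces.

On $[p_j,p_j^+]$ the contribution is $o(1)$. Indeed, take any sequence with $\gamma\to\infty$, and pass to a subsequence along which $X(p_j)$ and the parameters of $P_{j-N}$ converge. By (c) for $j-N$, the function $X$ converges on $-\Theta\le\theta<\Theta$ to $\mathrm{const}-\int_{-\Theta}^\theta g(P)\,d\theta'$, where $P$ is the limiting profile. This limit is analytic and nonconstant, so it has finitely many zeros. Everywhere else $|x|\to\infty$ and $g(x)\to0$. Bounded convergence proves the claim.

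On $[p_j^+,t_j-L/\Gamma]$, properties (a) and (b) for $j-N$ place the delayed value of $x$ between $x_1$ and $\ell-v_-L+o(1)$. Thus $F\ge ce^{2v_-L}$. For large $L$, Eq.~(\ref{fast}) shows that $x$ decreases at a speed at least $\frac12ce^{2v_-L}$ in $\theta$. Changing variables from $\theta$ to $x$ bounds the contribution by $O(e^{-2v_-L})\|g\|_{L^1}$.

The third piece, $[t_j-L/\Gamma,s_j-L/\Gamma]$, occurs only for a recharging pulse. By (\ref{Fl}) and the approximation by the free flow, $x\le-c\Gamma\min\{s_j-s,1\}$ there. Its contribution is $O(e^{-cL})+o(1)$. Letting $\gamma\to\infty$ and then $L\to\infty$ proves (d).

Finally, the errors do not accumulate. Properties (a) and (b) for $j$ use only (a) for $j-N$ and the fixed tolerance $\eta$. Property (c) also uses (b) for $j-N$. Property (d) also uses (a)--(c) for $j$ and $j-N$. Each error bound thus follows in finitely many steps from statements with fixed constants. $\square$\medskip

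We can now recover the skeleton equations. Put $\Phi_i=\int g(P_i)\,d\theta$. For a grazing event $\Phi_i=\Phi(z_i)$, and for a crossing $\Phi_i=G/v_i+o(1)$. By (a) and (d), up to an $L^1$ error $o(1)$, the forcing between $s_{j-1}$ and $t_j$ is a single pulse of integral $\Phi_{j-N}$, concentrated within $o(1)$ of $t_j$. Consequently
\begin{align}
W(p_j)&=v_{j-1}\rho(t_j-e_{j-1})+o(1),\label{Wrec}\\
u_j&=\Phi_{j-N}-v_{j-1}k(t_j-e_{j-1})+X(t_j)+o(1).\label{res}
\end{align}
Equation (\ref{Wrec}) involves only earlier events, so it is available before step $j$ is taken.

Every step is admissible, for all values of the controls. To see this, use Lemma 1 to choose a small closed ball $B$ about $b^*$, in a suitable norm, that $\mathcal T$ maps into its interior. Suppose that the vector $b$ recorded at a recharging index $i$ lies in $B$, and that
\begin{equation}
v_i=V(b)+\beta\alpha_i+o(1). \label{vi}
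\end{equation}
If $B$ and $\beta$ are small, Lemma 3 and (\ref{Wrec}) apply successively to the next $M$ steps, because $M$ is fixed. By (\ref{target}) and (\ref{cross}), the next recorded vector is $\mathcal T(b)+O(\beta)+o(1)$. It lies in $B$ if $\beta$ is small relative to $B$ and $\gamma$ is large. The same equations give (\ref{vi}) at $i+M$, with an error that does not depend on the previous one. This closes the induction.

We now remove the jumps. Assign any symbols $\sigma_j\in\{0,1\}$ to the grazing indices. For $1\le j\le n$, let the controls range over $z_j\in I_{\sigma_j}$ and $\alpha_j\in[-1,1]$, and hold later controls fixed. The jumps $u_{1+N},\dots,u_{n+N}$ are continuous on this box. Indeed, the forcing varies continuously in $L^1$ at each step, and $e_j$ and the recharging centers $s_j$ are simple crossings that occur away from the jumps.

For a grazing index, (\ref{res}) shows that $u_{j+N}$ is close to $\Phi(z_j)-r_{j+N}$. The discrepancy is as small as we wish if $B$ and $\beta$ are small and $\gamma$ is large. By Lemmas 1 and 2, $u_{j+N}$ is negative when $z_j=-x_0$ or $Z$, and positive when $z_j=x_0$ or $x_1$. For a recharging index, (\ref{V}), (\ref{Wrec}) and (\ref{res}) give
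\[
u_{j+N}=\frac{G}{v_j}\left(1-\frac{v_j^2}{V(b)^2}\right)+o(1),
\]
where $b$ is recorded at $j$. By (\ref{vi}), this has opposite signs at $\alpha_j=\pm1$. All these signs hold whatever the other controls are.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from an $n$-dimensional box to $\mathbb R^n$ has a zero if its $j$th component has opposite signs on the $j$th pair of faces, for every $j$. Hence some choice of controls removes all $n$ jumps. We obtain exact solutions of (\ref{model}) on arbitrarily long intervals, with one threshold $\gamma_0$ for all $n$ and all symbol sequences.

For fixed $\gamma$, these solutions and their derivatives are uniformly bounded. Consider all locally uniform limits of their time translates, taken so that the intervals exhaust $\mathbb R$. Let $\Lambda$ be the set of states of these limits at $s=0$. By the Arzel\`a--Ascoli theorem and a diagonal argument, $\Lambda$ is compact and invariant, and every two-sided symbol sequence occurs in it. The marked times converge along subsequences, and our estimates pass to the limit. In particular, (a) excludes the quiescent state. By (c), the minimum of $x$ on $|s-s_j|\le\Theta/\Gamma$ is $z_j+o(1)$ for each grazing index, so this minimum determines $\sigma_j$.

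To prove (\ref{entropy}), choose one solution in $\Lambda$ for each of the $2^{n(M-1)}$ words covering $n$ cycles, starting from a recharge at $e_0=0$. Each cycle lasts less than $K\tau$. Suppose that two of the solutions, $x$ and $\tilde x$, differ by less than $\delta$ on $[-\tau,nK\tau]$. If $0\le\tilde e_j-e_j\le a/2$, then (a) gives
\[
\ell=\tilde x(\tilde e_j)\ge\ell+c_0\Gamma(\tilde e_j-e_j)-\delta,
\]
and the same holds with the two solutions exchanged. Corresponding gaps differ by at most $a/5$. For small $\delta$, induction in both directions from $j=0$ therefore gives $|\tilde e_j-e_j|\le\delta/(c_0\Gamma)$ for $1-N\le j\le nM$.

The grazing centers $s_j=e_{j-N}+\tau$ are then equally close, and the corresponding minima differ by $O(\delta)$. For small $\delta$, independent of $n$, the two words must coincide. Distinct words thus give $\delta$-separated orbits, and
\[
h_{\rm top}(\Lambda)\ge\frac{(KN-2)\ln2}{K\tau}\ge(N-1)\frac{\ln2}{\tau}.
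\]

We turn last to the spectrum. Let $X_K$ be the periodic skeleton, with period $T=K\tau-a$ and with time measured from the start of a recharging pulse. As $K\to\infty$, its restriction to $[0,T)$ converges almost everywhere to a function $X_\infty$ on $[0,\infty)$. The convergence is dominated by $Ce^{-cs}$, because $R(b^*)$ stays below 1. Hence $T$ times the autocorrelation of $X_K$ converges locally uniformly to $\int X_\infty(s)X_\infty(s+u)\,ds$.

On any time interval of fixed length, every solution in $\Lambda$ is close in $L^2$, after division by $\Gamma$, to a translate of $X_K$. The distance tends to zero as $B$ and $\beta$ shrink and $\gamma\to\infty$. Averaging over a time $T$ shows that the autocorrelation of $X$ under any invariant measure is correspondingly close to that of $X_K$.

We may thus choose $K$, then $B$ and $\beta$, and then $\gamma_0$, so that $T/\gamma$ times the autocorrelation of $x$ approximates that of $X_\infty$ as well as we please on any bounded range of lags. By L\'evy's continuity theorem, $TS/\gamma$ then approximates $|\hat X_\infty|^2d\omega/2\pi$ weakly. This limit is finite and has no atoms, so the approximation is uniform over intervals $J$.

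The function $X_\infty$ starts with $W=0$. Up to the time $q_*$ it therefore equals a multiple $Ak'(s)$ of the impulse response, and $k'$ has Fourier transform $H$. Let $V$ be the slope at $q_*$. Then $|A|=V/[\epsilon k(q_*)]>V/\epsilon$.

For $s>q_*$, both $X_\infty$ and $Ak'(s)=Vk(s-q_*)$ are nonnegative. The first is at most $V$ and has integral $V/\epsilon$, because $W$ decreases from $V$ to $0$. For the second we use $\int_0^\infty k^2ds=1/(2\epsilon)$. It follows that
\[
\|X_\infty-Ak'\|_2^2\le\frac{V^2}{\epsilon}+\frac{V^2}{2\epsilon}\le\frac32\epsilon A^2 .
\]
Both functions are real, so Plancherel's theorem gives
\[
\int_0^\infty|\hat X_\infty/A-H|^2d\omega\le\frac{3\pi}{2}\epsilon<5\epsilon .
\]
The triangle inequality in $L^2(J)$ now yields (\ref{flat}) with $S_0=\gamma A^2/(2\pi T)$. The strict inequality absorbs the approximation error. This completes the proof of the theorem.

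The bound (\ref{flat}) is informative at the resolution of the experiment. With the time unit of Ref.~\cite{Callan}, an 8~MHz bin has width $6.7\times10^{-4}$, and $0.69\le|H|^2\le1$ between 8~MHz and 8~GHz. For every such bin, $\sqrt{S(J)/S_0}$ lies between $0.0183$ and $0.0291$. All the bins therefore fall within a range of about 4~dB. For comparison, the measured spectrum spans 15~dB.

The theorem does not identify the attractor seen in the laboratory. The threshold $\gamma_0$ is not explicit, and our proof needs gains far above the experimental value $4.8$. We do not show that $\Lambda$ attracts nearby orbits. Its spectrum is flat because rare, strong recharging pulses carry most of the power, and (\ref{flat}) does not exclude weak spectral lines. Whether the observed attractor has a similar symbolic structure remains open.

\end{document}
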